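\documentclass[fleqn]{amsart}
\usepackage{amssymb, amsmath, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cu}[1]{{\cup}_{#1}}
\newcommand{\ca}[1]{{\cap}_{#1}}

\begin{document}
\title{On the zeros of Jones polynomials of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of zeros of Jones polynomials of knots, answering a question of X.-S.~Lin.
We show that a polynomial $P\in\Z[t^{\pm1}]$ divides the Jones polynomial of some knot if and only if $|P(1)|=|P(\zeta_3)|=|P(i)|=1$ and $|P(\zeta_6)|^2$ is a power of $3$.
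The proof uses some twisting moves on tangles, whose effect on the Kauffman bracket is periodic modulo any ideal of finite index.
As an application, we list the roots of unity that are zeros of Jones polynomials of alternating knots.
\end{abstract}
\maketitle

\section{Introduction}
The zeros of the Jones polynomial have been computed for many families of knots and links (see for example \cite{WW},\cite{CS}).
One may ask where these zeros lie in the plane: for links they are dense, by a theorem of Jin, Zhang, Dong and Tay \cite{JZDT}.
One may also ask exactly which numbers occur. The problem of describing the set of zeros for all knots, and for all alternating knots, was posed by X.-S.~Lin (see \cite[Section 1.1]{O}).
It is a part of Jones' problem of characterizing the polynomials $V_K$ \cite[Problem 1.2]{O}.

We solve Lin's problem for the class of all knots. Let $\zeta_N=e^{2\pi i/N}$. For any knot $K$ one has (see \cite{J},\cite{LM}):
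\begin{equation}\label{eq:special}
V_K(1)=V_K(\zeta_3)=1,\quad V_K(i)=\pm1,\quad V_K(\zeta_6)=\pm(i\sqrt3)^m\mbox{ for some }m\ge0.
\end{equation}
Call $P\in\Z[t^{\pm1}]$ {\it admissible} if
\[|P(1)|=|P(\zeta_3)|=|P(i)|=1\quad\mbox{and}\quad|P(\zeta_6)|^2\in\{1,3,9,27,\ldots\}.\]
Jones polynomials of knots are admissible, and so is any divisor of an admissible polynomial.
We prove that, conversely, every admissible polynomial divides the Jones polynomial of a knot (see Theorem~\ref{thm:main}).
Thus, a nonzero algebraic number is a zero of some $V_K$ exactly when its minimal polynomial over $\Z$ is admissible. For instance, $\sqrt[12]{2}$ is such a zero.

The closest earlier work is due to Mroczkowski \cite{M2} and concerns roots of unity.
He used (\ref{eq:special}) to exclude some orders, and he realized $\zeta_{2m}$ for $m=2n^2-1$ and $m=n^2+n-1$, $n\ge2$.
He asked about the orders left undecided, the smallest being $18$, $26$, $35$ and $40$. All of them occur (see Corollary~\ref{cor:roots}).
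The conditions (\ref{eq:special}) were also studied, in connection with Jones' problem, in \cite{ABF}.

Our moves resemble the $k$-moves of \cite{M1}.
A $k$-move winds a strand $k$ times along a Hopf fiber. It only shifts the indices in a fixed expansion of the Kauffman bracket in torus knots, so its effect is periodic at roots of unity
(for twists on two strands, compare \cite{P}).
We use the fact that {\it any} nonzero algebraic number $t$ is a root of unity modulo every nonzero ideal of $\Z[t^{\pm1}]$.
We nest many winding moves, so that their winding numbers become the digits of an expansion in a number field. Periodicity then shows that there are enough digits to fill an ideal.
When $t$ itself is a root of unity, we also use the periodicity of torus knots, as in \cite{M1}, and of cables directly.
The action of tangle operations on brackets is used here as in \cite{EKT}. The passage from a difference set to an ideal adapts an argument of Fish \cite{F}.

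Section~\ref{sec:ratio} contains the notation and the definition of the ratio of a tangle.
The moves are constructed in section~\ref{sec:moves}. We use them in section~\ref{sec:ideal} to show that the ratios fill a coset of an ideal.
Theorem~\ref{thm:main} is proved in section~\ref{sec:zeros}, and section~\ref{sec:appl} gives some of its consequences.

\section{Ratios of tangles}\label{sec:ratio}
Until Theorem~\ref{thm:main}, the letter $t$ stands for a fixed nonzero complex root of an admissible polynomial $P$. Let
\[s=-t,\qquad R=\Z[t^{\pm1}]\subset F=\Q(t).\]
For $d=1,3,4$, the number $P(\zeta_d)$ is a unit of $\Z[\zeta_d]$, so $P$ and the cyclotomic polynomial $\Phi_d$ generate the unit ideal.
Similarly, the ideal generated by $P$ and $\Phi_6$ contains a power of $3$. Hence, in $R$:
\begin{equation}\label{eq:units}
1-t,\ 1+t^2,\ 1+t+t^2\mbox{ are units;}\quad 1-t+t^2\mbox{ divides a power of }3.
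\end{equation}
In particular, $t$ is not a root of unity of order $1$, $6$ or a prime power. So $t^k\neq1$ for $1\le k\le 9$.

Let $\Sc$ be the finite set of places $\nu$ of $F$ which are archimedean or satisfy $|t|_\nu\ne1$.
For archimedean $\nu$, $|\cdot|_\nu$ is the usual modulus in the corresponding embedding.
The ring $\Oc$ of $\Sc$-integers is the integral closure of $R$. We need some standard facts.
There is an integer $n_0\ge1$ with $n_0\Oc\subset R$. Nonzero ideals of $\Oc$ and of $R$ have finite index.
The ring of integers $\Oc_F$ maps onto every finite quotient of $\Oc$.
Finally, a subset of $\Oc$ which is bounded at all places of $\Sc$ is finite.

Fix $A$ with $A^{-4}=t$ and let $\delta=-A^2-A^{-2}$. We identify a tangle diagram with its Kauffman bracket at $A$, where the empty diagram has bracket $1$.
Thus a tangle with $m$ ends at the bottom and $m$ at the top (an {\it $m$-tangle}) is an element of the Temperley--Lieb algebra $TL_m$.
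Since $\delta\ne0$, a knot $K$ has zero bracket if and only if $V_K(t)=0$.
The symbol $\doteq$ means equality up to a nonzero scalar.

In a product, the left factor is on top. The cup $\cu{j}$ creates the strands $j,j+1$, the cap $\ca{j}$ closes them, and $e_j=\cu{j}\ca{j}$.
The closure in the plane is denoted $\tr$. Let $S_n(z)$ be given by $S_0=1$, $S_1=z$, $S_{n+1}=zS_n-S_{n-1}$, $n\in\Z$, and let $\Delta_n=S_n(\delta)$.
Then $\Delta_n\neq0$ for $0\le n\le5$. By (\ref{eq:units}), the following numbers are units of $R$:
\[\Delta_2=\delta^2-1=t+1+t^{-1},\qquad \kappa:=\frac{\Delta_3}{\delta\Delta_2}=\frac{t+t^{-1}}{t+1+t^{-1}}.\]

We recall some properties of $TL_m$, $m\le5$ (see \cite{KL},\cite{L}).
The Jones--Wenzl idempotent $f_m$ is killed by all cups and caps. Closing its last strand gives $(\Delta_m/\Delta_{m-1})f_{m-1}$. One has:
\[f_2=1-\frac{e_1}{\delta},\qquad f_3=1-\frac{\delta}{\Delta_2}(e_1+e_2)+\frac1{\Delta_2}(e_1e_2+e_2e_1).\]
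The algebra $TL_m$ is semisimple, with minimal central idempotents $\pi_m=f_m$, $\pi_{m-2}$, $\pi_{m-4},\ldots$
A link in the solid torus is a polynomial $Q(z)$ in the core $z$. When this solid torus encircles $m$ strands, we get the element
\begin{equation}\label{eq:ring}
\sum_j Q(z_j)\pi_j,\quad\mbox{where }z_j=-A^{2j+2}-A^{-2j-2}.
\end{equation}
Let $\sigma=A^{-1}+Ae_1$ be a crossing and let $\Theta_m$ be the full twist on $m$ strands made of such crossings. Then:
\begin{equation}\label{eq:twist}
\sigma\doteq1+(s-1)f_2,\quad\Theta_3\doteq1+(t^3-1)f_3,\quad\Theta_5\doteq\pi_1+t^3\pi_3+t^8f_5.
\end{equation}
The closure of $\Theta_5$ in the solid torus is $\doteq5S_1+4t^3S_3+t^8S_5$.

Let $m=2$ or $4$. On $m+2$ strands, put $f_{m+1}$ on the first $m+1$, and let $f'$ be $f_3$ on the last three. Then:
\begin{equation}\label{eq:ff}
\ca{m-1}\,f'f_{m+1}\,\cu{m+1}=\frac{\Delta_{m+1}}{\Delta_2\Delta_m}f_m.
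\end{equation}
Indeed, only the term $e_me_{m+1}/\Delta_2$ of $f'$ contributes, and $\ca{m-1}e_me_{m+1}=\ca{m+1}$.

Let $T$ be a $2$-tangle and define $\lambda(T)$ by $Te_1=\lambda(T)e_1$. If $\lambda(T)\neq0$, then
\[T=\lambda(T)\bigl(1+(u-1)f_2\bigr)\]
for a unique $u$, which we call the {\it ratio} of $T$. It is a M\"obius transform of Sikora's Kauffman bracket ratio, and it lies in $F$ (see \cite{S}).
Ratios are multiplicative. The ratio of $\sigma$ is $s$ and the ratio of $e_1$ is $0$. The two closures of $T$ are:
\begin{equation}\label{eq:closures}
\tr(Te_1)=\delta\lambda(T),\qquad\tr T=\lambda(T)(1+\Delta_2u).
\end{equation}
So we would like to find a tangle with ratio $\tau:=-1/\Delta_2$.

A $2$-tangle is {\it proper} if it has no closed components and both of its arcs join the bottom to the top.
It is then {\it even} or {\it odd}, according to its permutation.
Let $\U$ be the set of ratios of proper tangles and let $\V=\{u-1:u\in\U\}$. The set $\U$ is closed under products and contains $s^k$ for all $k\in\Z$.

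\begin{lemma}\label{lem:merge}
Suppose that some odd proper tangle has ratio $1$. Then the ratio of any $2$-tangle $T$ with $\lambda(T)\ne0$ is in $\U$.
Also, if some link has zero bracket, then some knot has zero bracket.
\begin{proof}
Bring two different components next to each other with Reidemeister moves of the second type, and insert the odd tangle there.
This multiplies the bracket by a nonzero scalar. If one of the components is closed, the two are merged.
If they are a top-to-top arc and a bottom-to-bottom arc, they become two arcs from the bottom to the top. Repeat as long as necessary.
\end{proof}
\end{lemma}

\section{Two moves on tangles}\label{sec:moves}
We write $T_{j,j+1}$ for a $2$-tangle $T$ placed on the strands $j,j+1$.

\begin{lemma}\label{lem:W}
Let $m=2$ or $4$. Let $G\doteq1+(x-1)f_{m+1}$ be an $(m+1)$-tangle and let $T$ have ratio $1+v$. Then:
\[\ca{m}\,T_{m+1,m+2}\,G\,\cu{m+1}\doteq1+(1-x)\frac{\Delta_{m+1}}{\delta\Delta_m}\,vf_m.\]
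For $m=2$, this is a tangle with ratio $1+\kappa(1-x)v$.
\begin{proof}
Write $T_{m+1,m+2}\doteq1+vg$, with $g=1-e_{m+1}/\delta$, and expand. We have $\ca{m}\cu{m+1}=1$, $g\cu{m+1}=0$ and $\ca{m}f_{m+1}=0$.
The remaining term is $(x-1)v$ times
\[\ca{m}\,gf_{m+1}\cu{m+1}=-\frac1\delta\ca{m+1}f_{m+1}\cu{m+1}=-\frac{\Delta_{m+1}}{\delta\Delta_m}f_m.\qedhere\]
\end{proof}
\end{lemma}

The first move is the case $m=2$, $G=\Theta_3^n$, $n\in\Z$, in which the third strand winds $n$ times around the first two.
It transforms proper tangles into even proper tangles. On ratios it acts by
\begin{equation}\label{eq:W}
W_n(u)=1+\kappa(1-t^{3n})(u-1).
\end{equation}

The second move involves two tangles.

\begin{lemma}\label{lem:Z}
Suppose that $t$ is not a root of unity. There is $c\in F^*$ such that $cuv\in\V$ for all $u\in\U$ and $v\in\V$.
\begin{proof}
We use three pure braids on six strands. The braid $\beta$ is $\Theta_3^n$ on the strands $1,2,3$. The braid $H$ is $\Theta_3$ on the strands $2,3,4$.
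The braid $\Omega$ is the $2$-cable of $\sigma^2$ in which the pair $5,6$ goes once around the pair $3,4$. After rescaling,
\[\beta^{\pm1}=1+(x^{\pm1}-1)f,\qquad H=1+(t^3-1)f',\]
where $x=t^{3n}$, and $f$, $f'$ are copies of $f_3$ on the corresponding strands.
A cup or a cap on the pair $3,4$, or on the pair $5,6$, absorbs $\Omega^{\pm1}$. Let $h=\beta^{-1}\Omega\beta$.
For proper tangles $T$ and $T'$, with ratios $1+v$ and $u$, consider the $4$-tangle
\[Y=\ca{1}\,H\,h^{-1}\,T_{3,4}\,h\,\cu{3}\,T'_{1,2}.\]
Let $g=1-e_3/\delta$ and $\Lambda=\ca{1}Hh^{-1}gh\cu{3}\in TL_4$. Since $H\cu{3}=\cu{3}$, we have $Y\doteq(e_1+v\Lambda)T'_{1,2}$.

Two cups on the pairs $1,2$ and $3,4$ together absorb each factor of $h$. A cup on the pair $5,6$ absorbs $\Omega$, after which $\beta^{-1}$ and $\beta$ cancel.
As $g\cu{3}=0$, it follows that $\Lambda e_1=\Lambda e_3=0$. Thus $\Lambda=\Lambda(f_2\otimes f_2)$ and
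\[Y\doteq e_1+uv\Lambda.\]

Rotate $\sigma^{2k}$ by a quarter turn and put it on top of $Y$, on the strands $2,3$. This factor is $\doteq ye_2+(1-y)/\delta$, where $y=t^{2k}$.
Then close the strands $1,2$ on the left. We obtain a $2$-tangle $Z$. Its strands are connected as in the left closure of $e_2e_1$, which is the identity, so $Z$ is proper.
The left closure of $e_1$ is $\delta$. Those of $\Lambda$ and $e_2\Lambda$ are multiples of $f_2$. Hence:
\[Z\doteq1+cuvf_2,\quad\mbox{where }c=yc_1+(1-y)\frac{\tr\Lambda}{\delta\Delta_2}\]
and $c_1$ does not depend on $k$. As ratios lie in $F$, so does $c$. If $\tr\Lambda\ne0$, then $c\ne0$ for some $k$.
Now $\tr\Lambda$ is a Laurent polynomial in $x$, and $x=t^{3n}$ takes infinitely many values.
So it is enough to show that its derivative at $x=1$ is not zero.

For $X\in TL_4$, let $\rho(X)$ be obtained from $\Omega^{-1}X\Omega$ by inserting $f_2$ on the strands $5,6$ and closing them. Then
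\[\tr\Lambda=\tr\bigl(\ca{1}H\beta^{-1}\rho(\beta g\beta^{-1})\beta\,\cu{3}\bigr).\]
Let $\chi_j=S_2(z_j)$. Since $g\cu{3}=0$, we may replace $\rho$ by $\rho-\chi_0\,\mathrm{id}$ in this formula. We have $\rho(g)=\chi_0g$ and
\[\beta g\beta^{-1}=g-\frac{x-1}{\delta}(fe_3-e_3f)+O\bigl((x-1)^2\bigr).\]
Closing $\Omega^{\pm1}$ alone, in the same way, gives a circle colored with $f_2$ around the strands $3,4$. By (\ref{eq:ring}), this is $C=\chi_2+(\chi_0-\chi_2)e_3/\delta$.
As $e_3$ absorbs $\Omega^{\pm1}$,
\[\rho(fe_3-e_3f)=Cfe_3-e_3fC=\chi_2(fe_3-e_3f).\]
Next, $He_3=e_3$ and $\ca{1}f=\ca{1}e_3f=0$. So, by (\ref{eq:ff}),
\[\ca{1}H(fe_3-e_3f)\cu{3}=\delta(t^3-1)\ca{1}f'f\cu{3}=\delta(t^3-1)\frac{\Delta_3}{\Delta_2^2}f_2.\]
Therefore the derivative equals $-(\chi_2-\chi_0)(t^3-1)\Delta_3/\Delta_2$. It is not zero, because $\chi_2-\chi_0=(t-t^{-1})(t^2-t^{-2})$.
\end{proof}
\end{lemma}

\section{Periodicity and the set of ratios}\label{sec:ideal}
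In this section we find a nonzero ideal of $R$ inside $\V$. We start with a ratio that is large at all places of $\Sc$.

\begin{lemma}\label{lem:large}
There is $u_0\in\U\cap R$ with $|u_0|_\nu>1$ for all $\nu\in\Sc$.
\begin{proof}
Let
\[u_0=W_{-n}(W_{-n}(t^{6n}))=1+\kappa^2(t^{3n}-2+t^{-3n})(t^{3n}-t^{-3n}).\]
If $\nu$ is archimedean, $|t|_\nu=1$ and $t^{6n}\ne1$, then $u_0-1$ is purely imaginary and nonzero at $\nu$, so $|u_0|_\nu>1$.
If $|t|_\nu\ne1$, then $|u_0|_\nu\to\infty$ as $n\to\infty$. Take $n=1$ if $t$ is a root of unity, and $n$ large otherwise.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:digits}
Let $\eps$ be a unit of $R$ of infinite order and let $c,c',c''\in F^*$. Suppose that, for all $u\in\U$, $v\in\V$ and $k\in\Z$, the set $\V$ contains:
\begin{enumerate}[label=(\alph*)]
\item\label{ha} $c\,\eps^kuv$,
\item\label{hb} $c'\eps^kv+c''(\eps^k-1)$,
\item\label{hc} $\kappa(1-\eps^k)v$.
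\end{enumerate}
Then $\V$ contains a nonzero ideal of $R$.
\begin{proof}
The powers of $\eps$ are periodic modulo any nonzero ideal of $\Oc$. So there is $m\ge1$ with $c^2c'\kappa(1-\eps^m)\in\Oc$.
Let $b=c^2c'\kappa(1-\eps^m)u_0^r$, with $r$ so large that $|b|_\nu>1$ for all $\nu\in\Sc$. Let $\gamma=cc''$.

Let $j,k,l\in\Z$. To $v\in\V$ apply successively \ref{hc} with exponent $m$; \ref{ha} with exponent $-k$ and $u=s^{-j}u_0^r$;
\ref{hb} with exponent $k-l$; and \ref{ha} with exponent $l$ and $u=s^j$. The result is $bv+\gamma s^j(\eps^k-\eps^l)$.
Starting from $v=0$, we get $\gamma\mathcal D\subset\V$, where
\[\mathcal D=\Bigl\{\sum_{i=0}^{n}b^is^{j_i}(\eps^{k_i}-\eps^{l_i}):\ n\ge0,\ j_i,k_i,l_i\in\Z\Bigr\}.\]
Notice that $\eps\mathcal D=\mathcal D$.

We now choose a complete set of digits. Let $d=[F:\Q]$. The powers of $s$ span $F$ over $\Q$, so there is a basis of $F$ of the form $w_i=b^is^{j_i}$, $0\le i<d$.
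Let $D\ge1$ be an integer with $D\Oc_F\subset\sum_i\Z w_i$. Using periodicity again, choose $e\ge1$ such that $\varpi=\eps^e-1$ lies in $Db^d\Oc$.
For $\mathbf k=(k_i)\in\Z^d$, let $\phi(\mathbf k)=\sum_iw_i\eps^{ek_i}$. Then
\[\phi(\mathbf k)\equiv\phi(0)+\varpi\sum_ik_iw_i\mod\varpi^2\Oc,\]
and $\varpi^2\in D\varpi b^d\Oc$. Let $q=|\Oc/b^d\Oc|$. Since $\Oc_F$ maps onto $\Oc/b^d\Oc$, there is a set $E$ of $q$ values of $\phi$ such that
the numbers $(y-\phi(0))/(D\varpi)$, $y\in E$, lie in $\Oc$ and represent all classes modulo $b^d$. It follows that
\[E_n=E+b^dE+\ldots+b^{d(n-1)}E\]
has exactly $q^n$ elements. By construction, $E_n-E_n\subset\mathcal D$.

There is a constant $C>0$ with $|y|_\nu\le C|b|_\nu^{dn}$ for all $n$, $y\in E_n$ and $\nu\in\Sc$. Let
\[B_n=\{y\in\Oc:\ |y|_\nu\le2C|b|_\nu^{dn}\mbox{ for all }\nu\in\Sc\}.\]
Let $M$ be the number of $y\in\Oc$ with $|y|_\nu\le4C$ for all $\nu\in\Sc$. A class modulo $b^{dn}$ has at most $M$ elements in $B_n$, so $|B_n|\le Mq^n$.

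Let $x\in\Oc$. For $n$ large, the $M+1$ sets $\eps^ix+E_n$, $0\le i\le M$, are contained in $B_n$, so two of them meet.
Hence $(1-\eps^j)x\in\mathcal D$ for some $1\le j\le M$, and $\gamma(1-\eps^j)x\in\V$.
Apply \ref{hc} with each exponent in $\{1,\ldots,M\}$ other than $j$. We get
\[\gamma\kappa^{M-1}\prod_{i=1}^M(1-\eps^i)\cdot x\in\V.\]
The factor in front of $x$ is nonzero and does not depend on $x$. So $\V$ contains a nonzero fractional ideal of $\Oc$, and we intersect it with $R$.
\end{proof}
\end{lemma}

If $t$ is a root of unity, then winding alone gives finitely many digits, and we need cables.
We use the following formula (see \cite{Mo},\cite{FG},\cite{V}). Let $p\ge1$ and $q$ be coprime.
The curve going $p$ times along the solid torus and $q$ times around it, with the surface framing and colored with $S_{n-1}$, equals
\begin{equation}\label{eq:cable}
(-1)^{q(n-1)}\sum_{j=-(n-1)/2}^{(n-1)/2}A^{4jq(jp+1)}S_{2jp}(z).
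\end{equation}
Let $J_n(K)$ be the colored Jones polynomial of a $0$-framed knot $K$, normalized so that it is $1$ for the unknot, $J_1(K)=1$ and $J_2(K)=V_K$.
Let $K_{p,q}$ be the $(p,q)$ cable of $K$ and let $[2p+1]=t^{-p}+\ldots+t^p$. Then (\ref{eq:cable}) gives:
\begin{align}
&(1+t)J_2(K_{2,q})=t^{(q+1)/2}\bigl([3]J_3(K)-t^q\bigr),\label{eq:J2}\\
&[3]J_3(K_{p,q})=t^{2pq}\bigl(1+t^{-q(p+1)}[2p+1]J_{2p+1}(K)\label{eq:J3}\\
&\hspace{11em}-t^{-q(p-1)}[2p-1]J_{2p-1}(K)\bigr).\notag
\end{align}
By \cite{H}, there are Laurent polynomials $C_k$, depending only on $K$, such that
\[J_n(K)=\sum_{k\ge0}C_k(t)\prod_{j=1}^k(t^n+t^{-n}-t^j-t^{-j})\]
for all $n\ge1$. Thus $J_{n+N}(K)=J_n(K)$ when $t^N=1$.

\begin{proposition}\label{pro:ideal}
Suppose that $t$ is not a root of unity of order congruent to $\pm2$ modulo $12$. Then $\V$ contains a nonzero ideal of $R$.
\begin{proof}
If $t$ is not a root of unity, use Lemma~\ref{lem:digits} with $\eps=t^6$.
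Condition \ref{ha} follows from Lemma~\ref{lem:Z}. Condition \ref{hb}, with $c'=c''=1$, comes from the product with $\sigma^{6k}$, and \ref{hc} comes from $W_{2k}$.

Suppose now that $t$ has order $N$. Two parallel copies of a $0$-framed long knot $K$ form a proper tangle with ratio $J_3(K)$.
So the set $\mathcal J$ of the values $J_3(K)$ is contained in $\U$. It contains $1$ and is closed under products.

\smallskip
{\it Case 1: $N$ is odd.} Let $p=(N+1)/2$, so that $[2p-1]=0$, $[2p+1]=t^{-p}(1+t)$ and $J_{2p+1}=J_2$.
Let $u=J_3(K)$ and $u'=J_3((K_{2,q'})_{p,q})$, where $q'\equiv q+2m\bmod N$. From (\ref{eq:J2}) and (\ref{eq:J3}),
\[[3]u'=t^q+t^{p(q'-q)}\bigl([3]u-t^{q'}\bigr)=t^m[3]u+t^q(1-t^{3m}).\]
As $2p$ is coprime to $N$, the residues of $q$ and $m$ modulo $N$ can be chosen arbitrarily.
Apply this operation with $m=1$ and then with $m=-1$. We see that $\mathcal J$ is stable under the translations by $(1-t^3)(t^j-t^k)/[3]$, for all $j,k$.
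Their sums form the ideal $(1-t)^2R$, which is therefore contained in $\V$.

\smallskip
{\it Case 2: $4$ divides $N$.} Let $p=N/2+1$. It is coprime to $N$, and $t^p=-t$, $[2p+1]=-[3]$, $[2p-1]=-1$. For $q$ even, (\ref{eq:J3}) becomes
\[J_3(K_{p,q})=2t^{2q}/[3]-J_3(K).\]
Composing such operations in pairs, we see that $\mathcal J$ is stable under the translations by $\Gamma=\theta\,\Z[t^4]$, where $\theta=2(1-t^4)/[3]$.
In particular $w=1+\theta\in\mathcal J$. Alternating translations and multiplications by $w$, we get
\[w^3+\Gamma'\subset\mathcal J,\quad\mbox{where }\Gamma'=\Gamma+w\Gamma+w^2\Gamma+w^3\Gamma.\]
As $w^3-1=(1+w+w^2)\theta\in\Gamma'$, we have $\Gamma'\subset\V$.
The field $\Q(t^4,w)$ contains $t+t^{-1}$ and the non-real number $t^4$, so it is $F$. Its degree over $\Q(t^4)$ is at most $4$.
Thus the group $\Gamma'$ spans $F$ over $\Q$, and it contains $nR$ for some integer $n\ge1$.

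\smallskip
{\it Case 3: $N\equiv6\bmod12$.} Here $s$ has odd order $N/2$. The tangle $\sigma^{N/2}$ is odd with ratio $1$, so by Lemma~\ref{lem:merge} we may use closed components.
We apply Lemma~\ref{lem:digits}.

Let $1\le p<N$ be coprime to $N$. By (\ref{eq:cable}), the $(p,N)$ curve is $\doteq S_p-S_{p-2}$.
By (\ref{eq:ring}), encircling three strands with it gives a tangle $\doteq1+(\eps_p-1)f_3$, where
\[\eps_p=\frac{t^{2p}+t^{-2p}}{t^p+t^{-p}}=-\frac{s^{2p}+s^{-2p}}{s^p+s^{-p}}.\]
The numerator and the denominator of the last fraction are Galois conjugates of the unit $s+s^{-1}$.
Doubling permutes the units modulo $N/2$, so $\prod_p\eps_p=\pm1$.
Let $\eps=\eps_1$. It is real, and $\eps\ne\pm1$ because $t^6\ne1$. So it is a unit of infinite order.
Since $\eps^{-1}=\eps\prod_{p\ne1}\eps_p^2$, for every $k\in\Z$ there is a $3$-tangle
\[G_k\doteq1+(\eps^k-1)f_3.\]
Lemma~\ref{lem:W}, with $G=G_k$, gives \ref{hc}.

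Let $B=\Theta_5^{N/3}$. By (\ref{eq:twist}), $B^{\pm1}\doteq1+(\omega^{\pm1}-1)f_5$, where $\omega=t^{8N/3}$ has order $3$.
Let $T$ and $T'$ have ratios $1+v$ and $u$. By Lemma~\ref{lem:W},
\[X=\ca{4}T_{5,6}B\,\cu{5}\doteq1+c_1vf_4,\qquad c_1\ne0.\]
Put $G_k$ on top of the strands $1,2,3$ of $X$ and close the strands $3,4$ on the right. The result has ratio
\[1+\kappa(\eps^k-1)+\frac{c_1\Delta_4}{\delta^2\Delta_2}\eps^kv.\]
This gives \ref{hb}.

Finally, let $H$ be $\Theta_3$ on the strands $4,5,6$ and let $X'=\ca{3}HB\,T_{5,6}B^{-1}\cu{5}$.
We have $T_{5,6}\doteq(1+v)-(v/\delta)\cu{5}\ca{5}$. With $H$ and $B$ rescaled as above, $\ca{3}H\cu{5}=e_3$ and, using (\ref{eq:ff}),
\begin{align*}
&\ca{3}HB\,\cu{5}=e_3+(t^3-1)(\omega-1)\frac{\Delta_5}{\Delta_2\Delta_4}f_4,\\
&\ca{5}B^{-1}\cu{5}=\delta+(\omega^{-1}-1)\frac{\Delta_5}{\Delta_4}f_4.
\end{align*}
Hence $X'\doteq e_3+c_2vf_4$, where
\[c_2=-(t^3-1)(\omega-1)\frac{\Delta_5}{\delta\Delta_2\Delta_4}\Bigl(\delta+(\omega^{-1}-1)\frac{\Delta_5}{\Delta_4}\Bigr).\]
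The $\Delta_j$ are real and $\omega$ is not, so $c_2\ne0$. On top of $X'$, put $G_k$ on the strands $2,3,4$ and $T'$ on the strands $3,4$.
We get a tangle $\doteq e_3+c_2\eps^kuvf_4$. Closing its strands $3,4$ gives the ratio
\[1+\frac{c_2\Delta_4}{\delta\Delta_2}\eps^kuv,\]
which is \ref{ha}. The constants in \ref{ha} and \ref{hb} lie in $F$, because all ratios do.
\end{proof}
\end{proposition}

\section{Zeros of the Jones polynomial}\label{sec:zeros}
Let $\mu=s^3-1$. By (\ref{eq:W}), $W_1(u)=au+(1-a)$, where
\[a=(1-t)(1+t^2),\qquad1-a=-s(1+s+s^2).\]
By (\ref{eq:units}), $a$ is a unit of $R$.

\begin{lemma}\label{lem:orbit}
Let $g(x)=a_1x+a_2(1-a)$, where $a_1,a_2$ are units of $R$, and let $I$ be a nonzero ideal of $R$.
Every element of $1+\mu R$ is congruent modulo $I$ to the image of $1$ under some composition of the maps $g$ and $x\mapsto sx$.
\begin{proof}
Both maps permute the finite set $R/I$, so their compositions form a group of permutations.
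We have $sg(x)-g(sx)=-sa_2\mu$, so this group contains the translation by $sa_2\mu$.
Conjugating it with powers of $s$ and composing, we get all translations by elements of $\mu R$.
\end{proof}
\end{lemma}

\begin{proposition}\label{pro:mu}
Suppose that $\V$ contains a nonzero ideal of $R$. Then $1+\mu R\subset\U$, and there is an odd proper tangle with ratio $1$.
\begin{proof}
Let $1+I\subset\U$. Any composition $\psi$ of $W_1$ and $u\mapsto su$ preserves $\U$ and maps $1+I$ onto $\psi(1)+I$.
So the first assertion follows from Lemma~\ref{lem:orbit}.
Since $W_1$ maps $1+\mu R$ onto itself, every element of this set is the ratio of an even proper tangle. This applies to $s^{-3}$.
Multiply the corresponding tangle by $\sigma^3$.
\end{proof}
\end{proposition}

If $|P(\zeta_6)|=1$, then $\mu R=(1+t)R$ contains $\tau-1=-\delta^2/\Delta_2$, and we have reached the ratio $\tau$.
In general we need two more lemmas. They will be used in a proof by contradiction, under the assumption:
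\[\V\mbox{ contains a nonzero ideal of $R$, and no link has zero bracket.}\label{eq:H}\tag{H}\]
Under (\ref{eq:H}), every $2$-tangle has a ratio, by (\ref{eq:closures}). This ratio is in $\U$, by Proposition~\ref{pro:mu} and Lemma~\ref{lem:merge}.
A rotation by a quarter turn exchanges $1$ and $e_1$, so $\U$ is also stable under
\[r(u)=\frac{1-u}{1+\Delta_2u}.\]

\begin{lemma}\label{lem:inverse}
Assume (\ref{eq:H}). If $y\in1+\mu R$ and $y\ne0$, then $1/y\in\U$.
\begin{proof}
Let $T'$ have ratio $u'$. Draw the closure of $\ca{2}T_{3,4}\Theta_3\cu{3}T'$ on the sphere and remove the disk containing $T$.
What remains is a $2$-tangle $T^*$, and the closure equals $\tr(TT^*)$. For $T=1+(u-1)f_2$, this gives
\[\tr(TT^*)\doteq1+\Delta_2u'(au+1-a),\]
with a scalar independent of $u$. So $T^*$ has ratio $au'/(1+\Delta_2(1-a)u')$.
Therefore the set $\mathcal X$ of nonzero $x\in R$ with $1/x\in\U$ is stable under
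\[x\mapsto a^{-1}x+a^{-1}\Delta_2(1-a).\]
It contains $1$ and is stable under $x\mapsto sx$. By Lemma~\ref{lem:orbit}, with $I=y\mu R$, it contains an element $x=yy'$ with $y'\in1+\mu R\subset\U$.
Then $1/y=y'/x\in\U$.
\end{proof}
\end{lemma}

Let $\Sigma$ be the finite set of places $\nu\notin\Sc$ with $|\mu|_\nu<1$.

\begin{lemma}\label{lem:place}
Assume (\ref{eq:H}). For every $\nu\in\Sigma$, there is $u\in\U$ with $|u|_\nu>1$.
\begin{proof}
Extend $\nu$ to $\Q(A)$ and write $|\cdot|$ for $|\cdot|_\nu$. Congruences are taken in the residue field. We have
\[\mu=-(1+t)(1-t+t^2),\quad1-t+t^2=t(\delta^2-3),\quad\delta^2=(1+t)^2/t.\]
If $|1-t+t^2|<1$, then $|3|<1$ by (\ref{eq:units}). So $|\delta|<1$ in any case.
Thus $s\equiv1$, $\Delta_2\equiv-1$ and $\kappa\equiv2$. The residue characteristic is odd, because $1-t$ is a unit.
Suppose that $|u|\le1$ for all $u\in\U$.

\smallskip
{\it Case 1: $|\mu|\ge|\delta|^2$.} Let $u_1=r(s^3)\in\U$. Then $1/u_1=1-s^3\delta^2/\mu$, so $|1/u_1|\le1$ and $|u_1|=1$.
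Since $u_1-1=u_1s^3\delta^2/\mu$ and $1-t^6=-(1+s^3)\mu$, we get for $n\ge0$:
\[W_2(u_1^n)=1-\delta^2\kappa s^3(1+s^3)(u_1+u_1^2+\ldots+u_1^n).\]
Consider the residues of all $y$ with $|y|\le1$ and $1+\delta^2y\in\U$. As $\U$ is closed under products, they form an additive subgroup of the finite residue field.
It contains $-4(u_1+\ldots+u_1^n)$ for all $n$, hence $4u_1^n$ for all $n\ge1$, hence $4$, and hence $1$.
Take $y\equiv1$ with $1+\delta^2y\in\U$. Then $r(1+\delta^2y)=-y/(1+\Delta_2y)$ has absolute value greater than $1$, a contradiction.

\smallskip
{\it Case 2: $|\mu|<|\delta|^2$.} Then $|\delta^2-3|<|\delta|$, so $|3|<|\delta|$. Let $h=s-1$, so that $|h|=|\delta|$.
The closure of $\Theta_5$ in the solid torus is, up to a nonzero scalar,
\[Q(z)=z\,Q_0(z^2-2),\quad\mbox{where }Q_0(w)=5-4s^3w+s^8(w^2-1).\]
Let $w_1=z_1^2-2=s^2+s^{-2}$ and $w_5=z_5^2-2=s^6+s^{-6}$. Writing $O(h^4)$ for elements of $h^4R$, we have:
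\begin{align*}
&Q_0(w_1)=5-4s+s^4-4s^5+s^8+s^{12}=60h^2+240h^3+O(h^4),\\
&Q_0(w_5)-Q_0(w_1)=(w_5-w_1)\bigl(s^8(w_1+w_5)-4s^3\bigr)=640h^3+O(h^4).
\end{align*}
Since $|3|<|h|<1$ and $|z_1|=|z_5|=1$, it follows that
\begin{equation}\label{eq:gap}
|Q(z_1)|<|h|^3=|Q(z_5)|.
\end{equation}

Let $L_j$ consist of $j$ concentric circles in the plane, with $n$ successive copies of the closure of $\Theta_5$ encircling the $j$ strands.
For $j=3,5$, let $T$ be the complement of a small disk containing two adjacent arcs of these circles. Then $L_j=\tr T$.
The link $\tr(Te_1)$ is $L_{j-2}$ together with a trivial circle, so $\lambda(T)=L_{j-2}$.
By (\ref{eq:closures}) and our assumption, $|L_5|\le|L_3|\le|L_1|$.
Since $S_5=z^5-4z^3+3z$, the inequality $|L_5-4L_3+3L_1|\le|L_1|$ becomes, by (\ref{eq:ring}),
\[|\Delta_5|\,|Q(z_5)|^n\le|\delta|\,|Q(z_1)|^n.\]
As $\Delta_5\ne0$, this contradicts (\ref{eq:gap}) for large $n$.
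\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
A Laurent polynomial with integer coefficients divides the Jones polynomial of some knot if and only if it is admissible.
In particular, a nonzero complex number is a zero of the Jones polynomial of a knot if and only if it is algebraic and its minimal polynomial over $\Z$ is admissible.
\begin{proof}
The necessity follows from (\ref{eq:special}), since $|P(\zeta_d)|^2$ is an integer for $d=1,3,4,6$ and any $P$.
For the converse, let $t$ be a root of an admissible polynomial, as before. We first find a knot $K$ with $V_K(t)=0$.

Suppose that $t$ has order $N\equiv\pm2\bmod12$. Choose $n$ with $t^{3n}=-t$. Lemma~\ref{lem:W}, with $G=\Theta_3^n$ and $T=e_1$, gives a tangle with ratio
\[W_n(0)=1-\kappa(1+t)=-t^2/\Delta_2.\]
Its product with $\sigma^{-2}$ has ratio $\tau$, so its closure has zero bracket. The tangle $\sigma^{N/2}$ is odd with ratio $1$, and Lemma~\ref{lem:merge} gives the knot.

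In all other cases, Propositions~\ref{pro:ideal} and \ref{pro:mu} apply. By Lemma~\ref{lem:merge}, it is enough to find a link with zero bracket.
Suppose that there is none, so that (\ref{eq:H}) holds. We show that $\tau\in\U$, which is a contradiction by (\ref{eq:closures}).

If $\Sigma$ is empty, then $\mu$ is a unit of $\Oc$, hence of $R$, and $\tau\in R=1+\mu R\subset\U$.
So assume that $\Sigma$ is not empty. Then $0\notin1+\mu R$.
For $\nu\in\Sigma$, let $u_\nu$ be given by Lemma~\ref{lem:place}. The number $\kappa(1-t^6)$ is nonzero and has absolute value less than $1$ on $\Sigma$.
Hence, for $m$ large, $W_2(u_\nu^m)$ has absolute value at least $1$ at all places of $\Sigma$, and greater than $1$ at $\nu$.
The product $u\in\U$ of these numbers satisfies $|u|_\nu>1$ for all $\nu\in\Sigma$. So $r(u^n)\to\tau$ at all these places, as $n\to\infty$.

Let $\xi=\tau/r(u^n)$, with $n$ so large that $\eta=(\xi-1)/(n_0\mu)$ is integral at all places of $\Sigma$.
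Outside $\Sc$, the number $\eta$ fails to be integral at finitely many places, and $\mu$ is a unit at each of them.
So there is $e\ge1$ such that $y=1-\mu^e$ satisfies $y\eta\in\Oc$. Then $y(\xi-1)\in\mu n_0\Oc\subset\mu R$.
Thus both $y$ and $y\xi$ are in $1+\mu R$. By Proposition~\ref{pro:mu} and Lemma~\ref{lem:inverse}, $\xi\in\U$, and so $\tau=\xi\,r(u^n)\in\U$.

Finally, let $P$ be admissible. Its irreducible factors are admissible and, as $P(1)=\pm1$, none of them is a constant.
By the above and Gauss' lemma, each of them divides the Jones polynomial of a knot.
Take the connected sum of these knots, repeated according to the multiplicities.
\end{proof}
\end{theorem}

\section{Applications}\label{sec:appl}
We start with roots of unity. The orders listed below were excluded in \cite{M2}.
The corollary says that there are no other exceptions, which answers Question~1 of that paper.

\begin{corollary}\label{cor:roots}
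For $N\ge1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{r1} $\zeta_N$ is a zero of the Jones polynomial of a knot.
\item\label{r2} $\zeta_N$ is a zero of the Jones polynomial of an alternating knot.
\item\label{r3} $N$ is not of the form $p^k$, $3p^k$ or $4p^k$ with $p$ prime, nor of the form $6p^k$ with $p\ne3$ prime, where $k\ge0$.
\end{enumerate}
\begin{proof}
For $N\le6$ all three statements are false. For $N>d$, the resultant of $\Phi_N$ and $\Phi_d$ is, up to sign, a positive power of $p$ if $N/d$ is a power of a prime $p$,
and it is $\pm1$ otherwise (see \cite{A}). Taking $d=1,3,4,6$, we see that $\Phi_N$ is admissible exactly when \ref{r3} holds.
So \ref{r1} and \ref{r3} are equivalent by Theorem~\ref{thm:main}.

Suppose that $V_K(\zeta_N)=0$. A diagram of $K$ becomes alternating after some crossing changes.
Instead of changing such a crossing, replace it with a row of $2N-1$ crossings of the opposite type.
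We get an alternating diagram of a knot. Its bracket is still zero, because $\sigma^{2N}\doteq1$. So \ref{r1} implies \ref{r2}, and the converse is clear.
\end{proof}
\end{corollary}

Admissibility depends only on the values at $12$-th roots of unity. This gives many zeros of other kinds.

\begin{corollary}
For any $G\in\Z[t^{\pm1}]$, the polynomial $1+(t^{12}-1)G(t)$ divides the Jones polynomial of a knot.
\begin{proof}
This polynomial equals $1$ at $1$, $\zeta_3$, $i$ and $\zeta_6$.
\end{proof}
\end{corollary}

Taking $G=-n$, we see that $\sqrt[12]{(n+1)/n}$ is a zero of a Jones polynomial for every $n\ge1$.
For $n\ge2$, neither this number nor its inverse is an algebraic integer.
On the other hand, $\sqrt[6]{2}$ is not a zero for any knot, since $i^6-2=-3$.

We have not solved Lin's problem for alternating knots, except at roots of unity. The answer there must be different.
The coefficients of the Jones polynomial of an alternating knot alternate in sign \cite{T}, so it has no negative real zero, whereas $-\sqrt[12]{2}$ is a zero for some knot.
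We do not know whether every admissible polynomial without negative real roots divides the Jones polynomial of an alternating knot.

\end{document}
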